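\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\pr}[2]{\langle#1,#2\rangle}
\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\ConL}{Con^L}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{gwthm}{Theorem of Gr\"atzer and Wehrung}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Congruences of tensor products]
{Congruences of tensor products of lattices, beyond the capped case}
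\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be lattices with zero. G.~Gr\"atzer and F.~Wehrung proved that
\[
  \Conc A\otimes\Conc B\cong\Conc(A\otimes B)
\]
if $A\otimes B$ is capped, and that the left side embeds into the right side
whenever $A\otimes B$ is a lattice. We show that the isomorphism may fail in
the latter generality: there is a six-generated simple lattice whose tensor
product with its dual is a lattice with exactly three congruences.

On the other hand, a failure requires each of the two factors to have a
finitely generated sublattice containing the chain of the rationals. Expressed
in terms of L-congruences, this positive result holds even if $A\otimes B$ is
not a lattice.
\end{abstract}

\maketitle

\section{Introduction}

For finite lattices $A$ and $B$, G.~Gr\"atzer, H.~Lakser, and
R.~W. Quackenbush \cite{GLQ} proved that
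$\Con(A\otimes B)\cong\Con A\otimes\Con B$, where $\otimes$ is the tensor
product of join-semilattices with zero. For infinite lattices, $\Con$ has to be
replaced by the semilattice $\Conc$ of compact congruences, and one has to
reckon with the fact that $A\otimes B$ need not be a lattice, see \cite{GWt}.
It is a lattice if it is \emph{capped}, that is, if its elements, viewed as
subsets of $A\times B$, are finite unions of pure tensors. The following is the
main result of \cite{GW}.

\begin{gwthm}
Let $A$ and $B$ be lattices with zero such that $A\otimes B$ is a lattice. Then
$\Conc A\otimes\Conc B$ embeds naturally into $\Conc(A\otimes B)$. The
embedding is onto, provided that $A\otimes B$ is capped.
\end{gwthm}

For some time it was conceivable that the two hypotheses were equivalent. They
are if one factor is locally finite \cite{GWt}, and F.~Wehrung \cite{We} found
a capped tensor product with no locally finite factor. Then B.~Chornomaz
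\cite{Ch} constructed a tensor product that is a lattice but is not capped. So
one has to ask whether the isomorphism holds \emph{whenever $A\otimes B$ is a
lattice}.

We answer this question in the negative, and we show that any failure is due to
dense chains. Call a lattice \emph{locally scattered}, if none of its finitely
generated sublattices contains a chain isomorphic to $\mathbb Q$. Examples are
the locally finite lattices and the lattices satisfying either chain condition.
Let $\ConL S$ be the poset of L-congruences of a join-semilattice $S$ with
zero, as introduced in \cite{GW}; if $S$ is a lattice, then $\ConL S=\Con S$.
We write $\Id S$ for the ideal lattice of $S$, and $A^\dd$ for the dual of a
lattice $A$.

\begin{mainthm}\hfill
\begin{enumerate}
\item Let $A$ and $B$ be lattices with zero, at least one of which is locally
scattered. Then
\[
  \Id(\Conc A\otimes\Conc B)\cong\ConL(A\otimes B).
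\]
If, in addition, $A\otimes B$ is a lattice, then the natural embedding of
$\Conc A\otimes\Conc B$ into $\Conc(A\otimes B)$ is an isomorphism.
\item There is a six-generated simple lattice $A$ such that $A\otimes A^\dd$ is
a lattice and $\Con(A\otimes A^\dd)$ is the three-element chain. In particular,
\[
  \Conc A\otimes\Conc A^\dd\not\cong\Conc(A\otimes A^\dd).
\]
\end{enumerate}
\end{mainthm}

Section~\ref{S:tensor} collects the facts we need on tensor products. In
Section~\ref{S:corners}, we map $\ConL(A\otimes B)$ onto
$\Id(\Conc A\otimes\Conc B)$, for arbitrary $A$ and $B$. In
Section~\ref{S:iso}, we prove that this map is an isomorphism unless some
element of $A\otimes B$ has a \emph{dense staircase}. This contains both part
(i) and the capped case.

Part (ii) takes up the next three sections. In Section~\ref{S:conf}, we study
certain infinite lattices of finite length and determine how their tensor
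products can fail to be capped. In Section~\ref{S:constr}, we obtain $A$ as a
limit of such lattices, and in Section~\ref{S:counter}, we compute
$A\otimes A^\dd$ and its congruences. Section~\ref{S:disc} shows in what sense
part (i) is optimal, comments on related work, and lists two problems.

\section{Tensor products}\label{S:tensor}

We use the terminology of \cite{GW}. Let $A$ and $B$ be join-semilattices with
zero. A \emph{bi-ideal} of $A\times B$ is a hereditary subset that contains
$\nabla=(A\times\{0\})\cup(\{0\}\times B)$ and contains the join of any two of
its elements that agree in one coordinate. The bi-ideals form an algebraic
lattice $A\ootimes B$. The \emph{pure tensor} $a\otimes b$ consists of $\nabla$
and the pairs below $\pr ab$. The compact bi-ideals, that is, the finite joins
of pure tensors, form the \emph{tensor product} $A\otimes B$; thus
$A\ootimes B\cong\Id(A\otimes B)$. A bi-ideal is \emph{capped}, if it is a
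finite union of pure tensors.

For a congruence $\Theta$ of a join-semilattice $S$ with zero, let
$x\le_\Theta y$ mean that $x\vee y\equiv_\Theta y$. Then $\Theta$ is an
\emph{L-congruence}, if
\begin{equation}\tag{L}
  x\le_\Theta y_0\text{ and }x\le_\Theta y_1\quad\text{imply that}\quad
  x\le_\Theta y\text{, for some }y\le y_0,y_1.
\end{equation}
This is Definition~3.1 of \cite{GW}, written out for the map $S\to S/\Theta$.
Finite intersections of L-congruences are L-congruences (join the
witnesses~$y$), and so are directed unions.

We quote the following from \cite{GW}; see Lemma~2.11, Proposition~2.4,
Lemma~3.6, and Lemma~6.3 there.

\begin{proposition}\label{P:facts}
Let $A$ and $B$ be lattices with zero.
\begin{enumerate}
\item $(a\otimes b)\cap(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$. If
$u\le a$ and $v\le b$, then
$(u\otimes b)\vee(a\otimes v)=(u\otimes b)\cup(a\otimes v)$.
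\item $A\otimes B$ is a lattice iff it is closed under binary intersections.
\item For $\alpha\in\Con A$ and $\beta\in\Con B$, the kernel $\alpha\bx\beta$
of the natural map $A\otimes B\to(A/\alpha)\otimes(B/\beta)$ is an
L-congruence.
\item The lattice $\Conc A\ootimes\Conc B$ is distributive.
\end{enumerate}
\end{proposition}

We denote the least and the largest congruence by $\omega$ and $\iota$. The
natural embedding of \cite{GW} is the join-homomorphism that sends
$\alpha\otimes\beta$ to $(\alpha\bx\omega)\cap(\omega\bx\beta)$.

The next statement is immediate from the definition of a bi-ideal.

\begin{lemma}\label{L:union}
Let $A$ and $B$ be lattices with zero, and let
$\varnothing\ne Z\subseteq A\times B$. The union of the pure tensors
$a\otimes b$, for $\pr ab\in Z$, is a bi-ideal iff it contains
$\pr{a\vee a'}{b\wedge b'}$ and $\pr{a\wedge a'}{b\vee b'}$, for all
$\pr ab,\pr{a'}{b'}\in Z$.
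\end{lemma}

\section{Corners}\label{S:corners}

In this section and the next, $A$ and $B$ are arbitrary lattices with zero.

\begin{definition}
A \emph{corner} is a quadruple $\langle u,a;v,b\rangle$ with $u\le a$ in $A$
and $v\le b$ in~$B$. A join-congruence $\Theta$ of $A\otimes B$ \emph{fills}
this corner, if
\[
  a\otimes b\le_\Theta(u\otimes b)\vee(a\otimes v).
\]
\end{definition}

Our first lemma adapts Lemma~5.2 of \cite{GW} to L-congruences.

\begin{lemma}\label{L:proj}
Let $\Theta\in\ConL(A\otimes B)$ and let $v\le b$ in $B$. There is a congruence
$\alpha$ of $A$ such that, for $u\le a$ in $A$, we have $u\equiv_\alpha a$ iff
$\Theta$ fills $\langle u,a;v,b\rangle$.
\end{lemma}

\begin{proof}
Write $x\preceq x'$, if $x\otimes b\le_\Theta(x'\otimes b)\vee(c\otimes v)$,
for some $c\in A$; we may always enlarge $c$. This is a quasi-ordering
containing $\le$, and $x_0,x_1\preceq x$ implies that $x_0\vee x_1\preceq x$.
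For $c\geq x_0\vee x_1$, Proposition~\ref{P:facts}(i) gives
\[
  \bigcap_{i<2}\bigl((x_i\otimes b)\vee(c\otimes v)\bigr)
  =((x_0\wedge x_1)\otimes b)\vee(c\otimes v),
\]
so by (L), $x\preceq x_0,x_1$ implies that $x\preceq x_0\wedge x_1$. Hence the
equivalence relation $\alpha$ associated with $\preceq$ is a congruence.
Finally, for $u\le a\le c$, the intersection of $(u\otimes b)\vee(c\otimes v)$
with $a\otimes b$ is $(u\otimes b)\vee(a\otimes v)$. So by (L) again,
$a\preceq u$ iff $\Theta$ fills the corner.
\end{proof}

For $\Theta\in\ConL(A\otimes B)$, let $\sigma(\Theta)$ be the set of all
$\pr\alpha\beta\in\Conc A\times\Conc B$ such that $\Theta$ fills every corner
$\langle u,a;v,b\rangle$ with $u\equiv_\alpha a$ and $v\equiv_\beta b$. By
Lemma~\ref{L:proj} and its counterpart for $B$, the set $\sigma(\Theta)$ is a
bi-ideal, and
\begin{equation}\label{E:sigma}
  \Theta\text{ fills }\langle u,a;v,b\rangle\quad\text{iff}\quad
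  \pr{\Theta_A(u,a)}{\Theta_B(v,b)}\in\sigma(\Theta).
\end{equation}
The map $\sigma\colon\ConL(A\otimes B)\to\Conc A\ootimes\Conc B$ preserves
finite intersections.

\begin{proposition}\label{P:onto}
The map $\sigma$ has an isotone right inverse $\eps$ satisfying
$\eps(\alpha\otimes\beta)=(\alpha\bx\omega)\cap(\omega\bx\beta)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:facts}(i), applied to $A/\alpha$ and $B/\beta$, the
L-congruence $\alpha\bx\beta$ fills $\langle u,a;v,b\rangle$ iff
$u\equiv_\alpha a$ or $v\equiv_\beta b$. Hence
\[
  \sigma(\alpha\bx\beta)=
  \{\,\pr\gamma\delta\mid\gamma\le\alpha\text{ or }\delta\le\beta\,\}.
\]
For a compact bi-ideal $\xi=\bigvee_{i<n}\alpha_i\otimes\beta_i$, let
$\eps(\xi)$ be the intersection of all $\alpha\bx\beta$ with
$\xi\subseteq\sigma(\alpha\bx\beta)$. This is isotone in $\xi$. Writing
$\alpha_X=\bigvee_{i\in X}\alpha_i$, and similarly for~$\beta_X$, we have
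\[
  \eps(\xi)=\bigcap_{X\subseteq n}\alpha_X\bx\beta_{n-X},
\]
so $\eps(\xi)$ is an L-congruence. Put $U_i=\sigma(\alpha_i\bx\omega)$ and
$V_i=\sigma(\omega\bx\beta_i)$. By Proposition~\ref{P:facts}(iv),
\[
  \sigma\eps(\xi)=\bigcap_{X\subseteq n}
  \Bigl(\bigvee_{i\in X}U_i\vee\bigvee_{i\in n-X}V_i\Bigr)
  =\bigvee_{i<n}(U_i\cap V_i)=\xi.
\]
For an arbitrary bi-ideal $I$, let $\eps(I)$ be the directed union of the
$\eps(\xi)$, for compact $\xi\subseteq I$. By \eqref{E:sigma}, $\sigma\eps(I)$
and $I$ contain the same pairs of principal congruences, so they are equal.
\end{proof}

\section{The Isomorphism Theorem}\label{S:iso}

It remains to find out when an L-congruence is determined by the corners it
fills.

\begin{definition}
A \emph{dense staircase} of $H\in A\otimes B$ is a family of pairs
$\pr{x_r}{y_r}$, indexed by the dyadic rationals $r\in[0,1]$, such that
$r\mapsto x_r$ is isotone, $r\mapsto y_r$ is antitone, and
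$\pr{x_r}{y_s}\in H$ iff $r\le s$.
\end{definition}

Both maps are then one-to-one. A capped $H$ has no dense staircase: otherwise,
two pairs with indices $0<r<s<1$ would lie below the same element of $H$, and
so would $\pr{x_s}{y_r}$.

\begin{lemma}\label{L:stair}
Let $\Theta,\Psi\in\ConL(A\otimes B)$, and assume that $\Psi$ fills every
corner filled by $\Theta$. Let $H\in A\otimes B$, let $a\otimes b\le_\Theta H$,
and let $a\otimes b\nleq_\Psi H$. Then $H$ has a dense staircase contained in
$A_0\times B_0$, for some finitely generated sublattices $A_0$ of $A$ and $B_0$
of $B$.
\end{lemma}

\begin{proof}
Write $H=\bigvee_{i<n}a_i\otimes b_i$. Let $A_0$ be generated by $0$, $a$, and
the $a_i$, and let $B_0$ be generated by $0$, $b$, and the $b_i$. Put
$H_0=H\cap(A_0\times B_0)$. By Lemma~\ref{L:union}, every element of
$H-\nabla$ lies below an element of $H_0$. Call $\pr cd\in A_0\times B_0$
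\emph{critical}, if $c\otimes d\le_\Theta H$ and $c\otimes d\nleq_\Psi H$. An
element of $A_0\times B_0$ between two critical pairs is critical.

\setcounter{claim}{0}
\begin{claim}
If $\pr cd$ is critical, then there is $\pr xy\le\pr cd$ in $H_0$ such that
both $\pr xd$ and $\pr cy$ are critical.
\end{claim}

\begin{proof}
By (L), $c\otimes d\le_\Theta G$, for some compact
$G\subseteq H\cap(c\otimes d)$. Enlarging $G$, we may assume that it is
generated by finitely many pairs $\pr xy\le\pr cd$ from $H_0$. Suppose that
none of them is as required. Then each satisfies $x\otimes d\le_\Psi H$ or
$c\otimes y\le_\Psi H$. Let $u$ be the join of the $x$ of the first kind, and
let $v$ be the join of the $y$ of the second kind. Then
\[
  G\subseteq(u\otimes d)\vee(c\otimes v)\le_\Psi H.
\]
Thus $\Theta$ fills $\langle u,c;v,d\rangle$, hence so does $\Psi$. It follows
that $c\otimes d\le_\Psi H$, a contradiction.
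\end{proof}

We define $\pr{x_r}{y_r}\in H_0$ by induction on the denominator of $r$,
keeping $x_r$ isotone, $y_r$ antitone, and $\pr{x_s}{y_r}$ critical for
consecutive indices $r<s$. Start with $\pr{x_0}{y_0}=\pr0b$ and
$\pr{x_1}{y_1}=\pr a0$. Let $m$ be the midpoint of consecutive indices $r<s$.
Take the pair $\pr xy$ that Claim~1 provides for $\pr{x_s}{y_r}$, and put
\[
  x_m=x\vee x_r,\qquad y_m=y\vee y_s.
\]
All four pairs in $\{x,x_r\}\times\{y,y_s\}$ belong to $H$, so
$\pr{x_m}{y_m}\in H_0$. Each of $\pr{x_m}{y_r}$ and $\pr{x_s}{y_m}$ lies
between two critical pairs. This completes the induction. For arbitrary $r<s$,
the pair $\pr{x_s}{y_r}$ lies above a critical pair, so it is not in $H$.
\end{proof}

\begin{theorem}[\textbf{Isomorphism Theorem}]\label{T:iso}
Let $A$ and $B$ be lattices with zero. Assume that no element of $A\otimes B$
has a dense staircase contained in a product of two finitely generated
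sublattices. Then
\[
  \eps\colon\Conc A\ootimes\Conc B\to\ConL(A\otimes B)
\]
is an isomorphism, with inverse $\sigma$. The assumption holds if $A\otimes B$
is capped, and also if $A$ or $B$ is locally scattered.
\end{theorem}

\begin{proof}
Let $\sigma(\Theta)\subseteq\sigma(\Psi)$. By \eqref{E:sigma} and
Lemma~\ref{L:stair}, $G\le_\Theta H$ implies $G\le_\Psi H$, first for pure
tensors $G$, and then for all $G\in A\otimes B$. Hence $\Theta\subseteq\Psi$.
So $\sigma$ is an order-embedding, and Proposition~\ref{P:onto} applies. The
last assertion follows from the remarks preceding Lemma~\ref{L:stair}.
\end{proof}

\section{Configurations}\label{S:conf}

From now on, the factors are a bounded lattice $L$ and its dual, and the
symbols $\le$, $\vee$, $\wedge$, $0$, $1$ refer to $L$ in \emph{both}
coordinates. So a bi-ideal of $L\times L^\dd$, which we call a \emph{bi-ideal
over $L$}, is a set $H\subseteq L\times L$ that contains $\pr00$ and $\pr11$
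and is closed under the following rules:
\begin{itemize}
\item[(B1)] if $\pr xy\in H$, $x'\le x$, and $y\le y'$, then
$\pr{x'}{y'}\in H$;
\item[(B2)] if $\pr xy,\pr{x'}y\in H$, then $\pr{x\vee x'}y\in H$;
\item[(B3)] if $\pr xy,\pr x{y'}\in H$, then $\pr x{y\wedge y'}\in H$.
\end{itemize}
Accordingly, $a\otimes b=\nabla\cup\{\,\pr xy\mid x\le a,\ b\le y\,\}$, where
$\nabla$ consists of the pairs with $x=0$ or $y=1$.

Let $J$ be a countable set of \emph{points}, and let $K$ be a countable indexed
family of subsets of $J$, called \emph{lines}. Let $L$ be the lattice of all
intersections of lines (including $J$). In lattice formulas, a point stands for
the least element of $L$ containing it. Every element of $L$ is a join of
points and a meet of lines.

A \emph{code} is a sequence $\mu(0),\mu(1),\dots$ of letters $1$, $2$, $3$ such
that consecutive letters differ, the word $123123$ occurs infinitely often, and
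$\mu$ is not eventually periodic. In a code, each letter occurs infinitely
often at even places and at odd places. Two codes are \emph{similar}, if
$\mu(t)=\pi(\mu'(t+s))$ for all large $t$, for some permutation $\pi$ and some
integer $s$. Concatenating the words $123123$ and $1231232$, we get uncountably
many codes, while each similarity class is countable. Put $\nu(t)=4$ for even
$t$, and $\nu(t)=5$ for odd $t$.

\begin{definition}
A \emph{ray} for a pair $\pr ab$ of elements of $L$ consists of a code $\mu$,
distinct points $e_1,\dots,e_5,p_0,p_1,\dots$, and distinct lines
$f_1,\dots,f_5,\ell_0,\ell_1,\dots$, subject to the following conditions, in
which $\bar p_t=e_{\nu(t)}$ and $\bar\ell_t=f_{\mu(t)}$.
\begin{itemize}
\item[(R1)] $e_i\le f_j$ iff $i=j$. For $i\ne j$, we have $e_i\vee e_j=a$ and
$f_i\wedge f_j=b$.
\item[(R2)] For all $t$, we have $p_t\le\bar p_t\wedge\ell_t$,
$\bar\ell_t\le\ell_t$, and
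\[
  p_{t+1}\le p_t\vee e_{\mu(t)},\qquad
  \ell_t\wedge f_{\nu(t+1)}\le\ell_{t+1}.
\]
\item[(R3)] For all large $t$, we have
$\ell_t=\bar\ell_t\cup\{p_t,p_{t+1}\}$, and the lines containing $p_t$ are
$\ell_{t-1}$, $\ell_t$, and the lines containing $\bar p_t$.
\end{itemize}
The \emph{seeds} of the ray are the sets
\[
  S_t=\{\pr{e_1}{f_1},\dots,\pr{e_5}{f_5},\pr{p_t}{\ell_t}\}.
\]
A \emph{configuration} is a pair $\pr JK$ together with finitely many pairwise
disjoint rays with pairwise dissimilar codes, such that all but finitely many
points and lines belong to the rays.
\end{definition}

For large indices on a ray, (R1) and (R3) yield
\begin{equation}\label{E:ray}
\begin{gathered}
  p_r\in\ell_t\text{ iff }r\in\{t,t+1\},\qquad
  \ell_{t-1}\cap\ell_t=b\cup\{p_t\},\\
  e_i\in\ell_t\text{ iff }i=\mu(t),\qquad
  p_t\in f_i\text{ iff }i=\nu(t).
\end{gathered}
\end{equation}

For the rest of this section, fix a configuration with lattice $L$, and choose
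$N$ so that (R3) and \eqref{E:ray} hold on all rays for all indices $\geq N$.
The $p_t$ and $\ell_t$ with $t>N$ are called \emph{outer}. The finitely many
other points and lines are \emph{inner}.

\begin{lemma}\label{L:length}
The lattice $L$ has finite length. Hence every element is a finite join of
points and a finite meet of lines, and $L$ is countable.
\end{lemma}

\begin{proof}
Let $m$ be the number of inner lines, and put $\bar k=k$ for an inner line $k$.
Let $x$ be the intersection of a family $M$ of lines, and put
$x_0=\bigcap_{k\in M}\bar k\subseteq x$. At most $m$ members of $M$ suffice to
produce all the $\bar k$, and $|k-\bar k|\le2$. So $|x-x_0|\le2m$. There are at
most $2^m$ possibilities for $x_0$, hence a chain in $L$ has at most
$2^m(2m+1)$ elements.
\end{proof}

\begin{lemma}[Capping Lemma]\label{L:cap}
Let $H$ be a compact bi-ideal over $L$ that is closed under the rule
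\begin{itemize}
\item[(B4)] if $H$ contains a seed of a ray for $\pr ab$, then $\pr ab\in H$.
\end{itemize}
Then $H$ is capped.
\end{lemma}

\begin{proof}
For $y\in L$, let $h(y)$ be the largest $x$ with $\pr xy\in H$. We start with a
consequence of (R3) and \eqref{E:ray}.
\begin{itemize}
\item[$(*)$] If $x\in L$ contains an outer point $p_t$ but not $\bar p_t$, then
$x\subseteq\ell_s$, for some $s\in\{t-1,t\}$. In that case, $x$ contains
neither $e_4$ nor $e_5$, the outer points of this ray in $x$ are among $p_s$,
$p_{s+1}$, and $x-\{p_s,p_{s+1}\}=x\cap\bar\ell_s\in L$.
\end{itemize}
The dual statement, about the set of lines above an element, holds for the same
reason.

Call an outer point $p$ \emph{irregular}, if $\pr pk\in H$ and
$\pr{\bar p}k\notin H$, for some inner line $k$. Dually, an outer line $\ell$
is irregular, if $\pr j\ell\in H$ and $\pr j{\bar\ell}\notin H$, for some inner
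point $j$. By $(*)$ and its dual, only finitely many points and lines are
irregular. Let $\Sigma$ be the set of pairs of an outer point $p$ and an outer
line $\ell$, possibly on different rays, such that
\[
  \pr p\ell\in H,\qquad\pr{\bar p}\ell\notin H,\qquad\pr p{\bar\ell}\notin H.
\]
Again by $(*)$ and its dual, each point and each line occurs in only finitely
many members of $\Sigma$.

\setcounter{claim}{0}
\begin{claim}
If $\Sigma$ is finite, then $H$ is capped.
\end{claim}

\begin{proof}
Let $\ell$ be an outer line that is not irregular and does not occur in
$\Sigma$, and let $\pr j\ell\in H$, for a point $j$. If $j$ is inner, then
$\pr j{\bar\ell}\in H$. If $j$ is outer, then $\pr j{\bar\ell}\in H$ or
$\pr{\bar j}\ell\in H$. In the second case, $\pr{\bar j}{\bar\ell}\in H$, since
$\bar j$ is inner, and again $\pr j{\bar\ell}\in H$. Thus
$h(\ell)=h(\bar\ell)$.

So $h$ takes finitely many values on lines. Since $h$ preserves finite meets,
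its range is finite. For $x$ in this range, let $y_x$ be least with
$\pr x{y_x}\in H$. Then $H$ is the union of the $x\otimes y_x$.
\end{proof}

Make $\Sigma$ into a graph: two pairs are adjacent, if they agree in one
coordinate and their other coordinates lie on the same ray and have consecutive
indices.

\begin{claim}
The graph $\Sigma$ has finitely many components.
\end{claim}

\begin{proof}
By Lemma~\ref{L:length}, $H$ is generated by a finite set
$G\subseteq J\times K$. Let $N'>N$ exceed the indices of all irregular points
and lines and of those that occur in $G$. Only finitely many members of
$\Sigma$ have a coordinate of index $\le N'$. Let $\Sigma'$ be the union of the
components containing no such member. We show that $\Sigma'=\varnothing$. Put
\[
  R=\{\,\pr jk\in J\times K\mid\pr jk\in H\,\}-\Sigma'.
\]

Let $\pr pk\in\Sigma'$, and take $s$ as in $(*)$, for $p$ and $x=h(k)$. Suppose
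that the other point $q$ of $\{p_s,p_{s+1}\}$ also lies in $x$. It is outer and
not irregular. By $(*)$, $\pr{\bar q}k\notin H$. Hence
$\pr{\bar q}{\bar k}\notin H$, and so $\pr q{\bar k}\notin H$. Thus $\pr qk$
belongs to $\Sigma$ and, being adjacent to $\pr pk$, to $\Sigma'$.

It follows that, for each line $k$, the set $\{\,j\mid\pr jk\in R\,\}$ is the
intersection of $h(k)$ with some lines of the form $\bar\ell_s$, so it belongs
to $L$. Dually, for each point $j$, the set $\{\,k\mid\pr jk\in R\,\}$ is the
set of all lines above some element of $L$. Consequently,
\[
  H'=\{\,\pr xy\mid\pr jk\in R\text{, for all points }j\le x
  \text{ and all lines }k\geq y\,\}
\]
is a bi-ideal whose trace on $J\times K$ is $R$. Since $G\subseteq R$, we get
$H\subseteq H'$, that is, $\Sigma'=\varnothing$.
\end{proof}

Suppose that $H$ is not capped. By the two claims, $\Sigma$ has an infinite
component. By $(*)$ and its dual, a vertex has at most one neighbor with the
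same line and at most one with the same point. So the component contains an
infinite path without repetitions, whose steps alternately change the point and
the line. If two successive changes of the point went in opposite directions,
the four vertices involved would form a cycle, hence a whole component. The
same applies to the line. So each index is monotone along the path, and
therefore increasing. Thus we have two rays, the second written with primes,
and an integer $s$ such that
\begin{equation}\label{E:path}
  \pr{p_t}{\ell'_{t+s}},\ \pr{p_{t+1}}{\ell'_{t+s}}\in\Sigma,
  \quad\text{for all large }t.
\end{equation}

Let $t$ be large and put $x=h(\ell'_{t+s})$. By $(*)$, $x\subseteq\ell_t$. A
line containing $p_t$ and $p_{t+1}$ either is $\ell_t$ or contains
$e_4\vee e_5=a$; so $e_{\mu(t)}\le x$. By \eqref{E:ray}, then, $e_i\le x$ iff
$i=\mu(t)$. As $\ell'_{t+s}$ is not irregular, this reads
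\begin{equation}\label{E:letters}
  \pr{e_i}{f'_{\mu'(t+s)}}\in H\quad\text{iff}\quad i=\mu(t).
\end{equation}
Hence $\mu(t)=\pi(\mu'(t+s))$, for all large $t$ and a fixed self-map $\pi$ of
$\{1,2,3\}$. This map is onto, so the codes are similar and the two rays
coincide. Moreover, $s=0$, since otherwise $\mu$ would eventually have period
$6|s|$.

Now \eqref{E:letters} gives $\pr{e_i}{f_i}\in H$, for $i=1,2,3$. By
\eqref{E:path}, $\pr{p_t}{\ell_{t-1}\wedge\ell_t}\in H$, for large $t$, and
$\ell_{t-1}\wedge\ell_t\le f_{\nu(t)}$ by \eqref{E:ray}. Since $p_t$ is not
irregular, $\pr{e_{\nu(t)}}{f_{\nu(t)}}\in H$. So $H$ contains a seed, and
$\pr ab\in H$ by (B4). But then $\pr{\bar p_t}{\ell_t}\in H$, contradicting
\eqref{E:path}.
\end{proof}

\section{The construction}\label{S:constr}

We enlarge a configuration with lattice $L$ according to the following scheme.
First we add new points, each with a \emph{type} in $L$. For $x\in L$, let
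$\hat x$ consist of $x$ and the new points of type $\le x$; every old line $k$
is replaced by $\hat k$. Then we add new lines of the form $\hat y\cup E$,
where $y\in L$ and $E$ is a finite set of points, old or new. The members of
the sets $E$ are the \emph{moved} points.

The map $x\mapsto\hat x$ is an embedding of $L$ into the new lattice $L'$ that
preserves meets, $0$, and $1$. We identify $x$ with $\hat x$. Joins may
decrease, and so may the element that a moved point stands for. However:
\begin{itemize}
\item[(E)] A set of old points, none of which is moved, has the same join in
$L'$ as in~$L$.
\end{itemize}
Indeed, if $\hat y\cup E$ contains such a set, then so does $y$.

\begin{lemma}\label{L:persist}
Assume that only finitely many types and elements $y$ are used, and that only
finitely many old points are moved. Then a ray remains a ray, provided that
none of its points $e_i$ is moved and that $p_{t+1}\le p_t\vee e_{\mu(t)}$
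holds in $L'$ whenever $p_t$ is moved.
\end{lemma}

\begin{proof}
Conditions (R1) and (R2) follow from (E), the preservation of meets, and the
assumption. A type $c$ is a finite join of old points, so $c\le\ell_t$ iff
$c\le\bar\ell_t$, for large $t$. An element $y$ is a finite meet of old lines,
so $p_t\in y$ iff $\bar p_t\in y$, for large $t$. This gives (R3).
\end{proof}

We need three kinds of extensions. By Lemma~\ref{L:persist}, each of them
produces a configuration that retains all the old rays.

\begin{lemma}\label{L:newray}
If $a\nleq b$ in $L$, then some extension has a ray for $\pr ab$.
\end{lemma}

\begin{proof}
Add points $e_1,\dots,e_5$ of type $a$ and the lines $f_i=b\cup\{e_i\}$. Then
(R1) holds. Choose a code $\mu$ not similar to any code in use. In a second
step, add points $p_t$ of type $e_{\nu(t)}$ and the lines
$\ell_t=f_{\mu(t)}\cup\{p_t,p_{t+1}\}$, for all $t$. Then (R1) persists, and
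(R3) holds for $t>0$.

The line $\ell_{t-1}$ does not contain $e_{\mu(t)}$. So a line containing $p_t$
and $e_{\mu(t)}$ either is $\ell_t$ or contains
$e_{\nu(t)}\vee e_{\mu(t)}=a$; in both cases, it contains $p_{t+1}$. Also,
$\ell_t\cap f_{\nu(t+1)}=b\cup\{p_{t+1}\}\subseteq\ell_{t+1}$. The rest of (R2)
is clear.
\end{proof}

\begin{lemma}\label{L:feed}
Consider a ray for $\pr ab$, an integer $n$, and $x,y\in L$ with $x\le a$ and
$x\vee b\le y$. There are indices $r_1,s_1,r_2,s_2>n$ and an extension, moving
only the points $p_{r_i}$ and $p_{s_i}$, with elements $w_1$, $w_2$ such that
$w_1\wedge w_2=y$ and
\[
  x\le p_{r_i}\vee p_{s_i},\qquad
  \ell_{t-1}\wedge\ell_t\le w_i\quad
  \text{for }t\in\{r_i,s_i\}\text{ and }i=1,2.
\]
\end{lemma}

\begin{proof}
If $a\nleq y$, then at most one $e_j$ lies below $y$. So we can choose large
even $r_1$, $r_2$ and large odd $s_1$, $s_2$, any two differing by at least
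$2$, such that for each of these four indices $t$,
\begin{equation}\label{E:safe}
  e_{\mu(t)}\le y\quad\text{implies that}\quad a\le y.
\end{equation}
Add no points, and add the lines $w_i=y\cup\{p_{r_i},p_{s_i}\}$. By
\eqref{E:safe}, a new line containing $e_{\mu(t)}$ contains $p_{t+1}$, for each
of the four indices; so Lemma~\ref{L:persist} applies.

Clearly, $w_1\wedge w_2=y$, and
$\ell_{t-1}\cap\ell_t=b\cup\{p_t\}\subseteq w_i$, for $t\in\{r_i,s_i\}$. By
(R3) and \eqref{E:ray}, an old line containing $p_{r_i}$ and $p_{s_i}$ contains
$e_4\vee e_5=a$, while the new lines contain $y$. All these lines contain $x$.
\end{proof}

\begin{lemma}\label{L:generic}
For any parameters from $L$ satisfying its hypothesis, each of the following
statements becomes true in an extension in which no old point is moved. Here
$i=1,2$.
\begin{itemize}
\item[(C1)] If $x\le a\vee a'$ and $x\le y$, then there are $z_i\le a$,
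$z'_i\le a'$, and $w_i$ with $x\le z_i\vee z'_i\le w_i$ and $w_1\wedge w_2=y$.
\item[(C2)] If $b\wedge b'\le y$ and $x\le y$, then there are $w_i\geq b$,
$w'_i\geq b'$, and $z_i$ with $z_i\le w_i\wedge w'_i\le y$ and $z_1\vee z_2=x$.
\item[(C3)] If $x\nleq y$ and $b\le y$, then there are $z_i\le w_i$ with
$w_i\wedge y=b$ and $z_1\vee z_2=x$.
\item[(C4)] If $x\nleq y$ and $x\le a$, then there are $z_i\le w_i$ with
$z_i\vee x=a$ and $w_1\wedge w_2=y$.
\end{itemize}
\end{lemma}

\begin{proof}
Add the following points and lines.
\[
\begin{array}{lll}
\text{(C1)}&z_i\text{ of type }a,\ z'_i\text{ of type }a';\quad
  &w_i=y\cup\{z_i,z'_i\}.\\
\text{(C2)}&z_i\text{ of type }x;&w_i=b\cup\{z_i\},\ w'_i=b'\cup\{z_i\}.\\
\text{(C3)}&z_i\text{ of type }x;&w_i=b\cup\{z_i\}.\\
\text{(C4)}&z_i\text{ of type }a;&w_i=y\cup\{z_i\}.
\end{array}
\]
A new point lies below its type, and the meets are intersections, so only the
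lower bounds for the joins need an argument. In (C1), a line containing $z_i$
and $z'_i$ contains $a\vee a'$ or $y$, and hence $x$. In (C2) and (C3), no set
$E$ contains both $z_1$ and $z_2$, so a line containing both contains their
type $x$. In (C4), a line containing $z_i$ and $x$ is old, since $x\nleq y$; so
it contains $a$.
\end{proof}

Now we build a sequence of configurations, with lattices
$L_0\subseteq L_1\subseteq\cdots$. The first has one point, the empty line, and
no rays; so $L_0=\{0,1\}$. At each stage, finitely many points are
\emph{frozen}, and these are never moved afterwards. To \emph{freeze an
element} means to freeze finitely many points of which it is the join. By (E),
the join of two frozen elements never changes again, and neither does the
element that a frozen point stands for.

Every stage gives rise to countably many \emph{tasks} of the following forms.
\begin{itemize}
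\item[(T1)] Freeze a given point or a given element.
\item[(T2)] Given $a\nleq b$, apply Lemma~\ref{L:newray}.
\item[(T3)] Given a ray and $n$, $x$, $y$, apply Lemma~\ref{L:feed}, with
indices so large that no frozen point is moved. Then freeze the four moved
points.
\item[(T4)] Given parameters for one of (C1)--(C4), apply
Lemma~\ref{L:generic}. Then freeze the parameters and the witnesses.
\item[(T5)] Given a finite set $X$ of pairs, let $Q$ be the least bi-ideal over
the current lattice that contains $X$ and is closed under (B4) for the current
rays. It is compact, since there are only finitely many rays. By the Capping
Lemma, $Q$ is the union of the $c\otimes d$, for $\pr cd$ in a finite nonempty
set $Z$. For each member of $Z$, choose a finite derivation from
$X\cup\{\pr00,\pr11\}$ by the rules (B1)--(B4). Freeze all elements that occur
in $X$, in $Z$, or in these derivations, and the points of the seeds used.
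\end{itemize}
We carry out one task at each step, arranging by the usual bookkeeping that
every task is taken up at some time. A task is skipped if its hypothesis fails
at that time.

Put $A=\bigcup_nL_n$. The bounds and the meets do not depend on the stage, and
by (T1), every join is eventually constant. So $A$ is a countable bounded
lattice with $0\ne1$. Every point eventually stands for a fixed element of $A$,
and with this reading, (R1) and (R2) hold in $A$ for every ray. The relations
obtained in (T3) and (T4) persist in $A$. If $x\le a\vee a'$ holds in $A$, then
it holds in every $L_n$ containing these elements, and the other hypotheses do
not depend on the stage. Hence \emph{$A$ satisfies} (C1)--(C4).

\section{The Counterexample Theorem}\label{S:counter}

In this section, $A$ is the lattice just constructed, and all bi-ideals are
over $A$. The ordering of $A$,
\[
  D=\{\,\pr xy\mid x\le y\,\},
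\]
is a bi-ideal. For $a,b\in A$ and a bi-ideal $H$, put
\[
  D_{a,b}=D\cap(a\otimes b),\qquad
  H^+=\{\,\pr ab\mid D_{a,b}\subseteq H\,\}.
\]
Thus $D_{a,b}$ consists of $\nabla$ and the pairs $\pr xy$ with $x\le a$ and
$x\vee b\le y$. Note that $H^+\cap D\subseteq H\subseteq H^+$.

\begin{lemma}\label{L:seed}
Every seed of a ray for $\pr ab$ generates $D_{a,b}$. Consequently, $D_{a,b}$
is compact, for all $a,b\in A$.
\end{lemma}

\begin{proof}
Let $H$ be generated by $S_n$. By (R1) and (R2), $H\subseteq D_{a,b}$, and $H$
contains $\pr{e_{\mu(t)}}{\ell_t}$ and $\pr{p_t}{f_{\nu(t)}}$, for all $t$. If
$\pr{p_t}{\ell_t}\in H$, then the two displayed inequalities of (R2) give first
$\pr{p_{t+1}}{\ell_t}\in H$ and then $\pr{p_{t+1}}{\ell_{t+1}}\in H$. Hence
$\pr{p_t}{\ell_{t-1}\wedge\ell_t}\in H$, for all $t>n$.

Let $x\le a$ and $x\vee b\le y$, and take the indices and elements supplied by
(T3) for $n$, $x$, $y$. Then $\pr{p_{r_i}}{w_i}$ and $\pr{p_{s_i}}{w_i}$ are in
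$H$, so $\pr x{w_i}\in H$, for $i=1,2$. Therefore, $\pr xy\in H$.

The second statement follows from (T2) if $a\nleq b$. Otherwise,
$D_{a,b}=a\otimes b$.
\end{proof}

\begin{lemma}\label{L:plus}
If $H$ is a bi-ideal, then so is $H^+$.
\end{lemma}

\begin{proof}
Rule (B1) is clear. Let $\pr ab,\pr{a'}b\in H^+$, let $x\le a\vee a'$, and let
$x\vee b\le y$. With the elements given by (C1), we have
$\pr{z_i}{w_i}\in D_{a,b}$ and $\pr{z'_i}{w_i}\in D_{a',b}$. So
$\pr x{w_i}\in H$, for $i=1,2$, and $\pr xy\in H$. Thus
$\pr{a\vee a'}b\in H^+$. Dually, (B3) follows from (C2).
\end{proof}

\begin{lemma}\label{L:cover}
No bi-ideal lies strictly between $D_{a,b}$ and $a\otimes b$.
\end{lemma}

\begin{proof}
Let the bi-ideal $H$ contain $D_{a,b}$ and a pair $\pr xy$ with $x\le a$,
$b\le y$, and $x\nleq y$. With the elements given by (C3), both
$\pr{z_i}{w_i}$ and $\pr{z_i}y$ are in $H$. So $\pr{z_i}b\in H$, and therefore
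$\pr xb\in H$. Now apply (C4) to $x\nleq b$ and $a$. For the new elements, both
$\pr{z_i}{w_i}$ and $\pr x{w_i}$ are in $H$. So $\pr a{w_i}\in H$, and
therefore $\pr ab\in H$.
\end{proof}

\begin{proposition}\label{P:form}
A bi-ideal is compact iff it is a finite union of sets of the forms
$a\otimes b$ and $D_{a,b}$.
\end{proposition}

\begin{proof}
The condition is sufficient by Lemma~\ref{L:seed}. Conversely, let $H$ be
generated by a finite set $X$, and let $Z$ be the set chosen in task (T5) for
$X$. Let $Q$ be the union of the pure tensors $a\otimes b$, now formed over
$A$, for $\pr ab\in Z$. The coordinates of the members of $Z$ were frozen, so
by Lemma~\ref{L:union}, $Q$ is a bi-ideal over $A$. It contains $X$, hence
$H\subseteq Q$.

The set $H^+$ contains $X$, and it is a bi-ideal by Lemma~\ref{L:plus}. It is
also closed under (B4). Indeed, if it contains a seed of a ray for $\pr ab$,
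then this seed lies in $H^+\cap D\subseteq H$, so $D_{a,b}\subseteq H$ by
Lemma~\ref{L:seed}. The derivations chosen in (T5) remain valid in $A$, and we
conclude that $Z\subseteq H^+$.

By Lemma~\ref{L:cover}, $H\cap(a\otimes b)$ is therefore $D_{a,b}$ or
$a\otimes b$, for each $\pr ab\in Z$; and $H$ is the union of these sets.
\end{proof}

\begin{theorem}[\textbf{Counterexample Theorem}]\label{T:counter}
The lattice $A$ is simple and six-generated. The tensor product
$C=A\otimes A^\dd$ is a lattice, and $\Con C$ is the three-element chain.
\end{theorem}

\begin{proof}
The sets $a\otimes b$ and $D_{a,b}$ form a family closed under binary
intersections. So $C$ is a lattice, by Propositions \ref{P:form}
and~\ref{P:facts}(ii). Its unit is $1_C=1\otimes0$. By Lemmas \ref{L:seed}
and~\ref{L:cover}, $D=D_{1,0}$ belongs to $C$, and it is a coatom of
$A\ootimes A^\dd$.

If $\alpha\ne\omega$ is a congruence of $A$, then the relation $\le_\alpha$ is
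a bi-ideal properly containing $D$. So $1\le_\alpha0$, and $A$ is simple.

Take a ray for $\pr10$, and let $A_0$ be the sublattice generated by
$e_1,\dots,e_5,p_0$. By (R1), it contains $0$ and $1$. The pairs $\pr xy$ such
that $x\le z\le y$, for some $z\in A_0$, form a bi-ideal containing the seed
$S_0$. By Lemma~\ref{L:seed}, this bi-ideal contains $\pr xx$, for every
$x\in A$. Hence $A=A_0$.

Next we show that $H\mapsto H\cap D$ is an endomorphism of $C$. Only the joins
are in question. For $H_0,H_1\in C$, put $G=(H_0\cap D)\vee(H_1\cap D)$. The
bi-ideal $G^+$ contains $H_0$ and $H_1$, so
$(H_0\vee H_1)\cap D\subseteq G^+\cap D\subseteq G$, as required. Let $\Phi$ be
the kernel of this endomorphism. It identifies $D$ with $1_C$ but not with
$\nabla$, so $\omega<\Phi<\iota$.

Let $\omega<\Theta\le\Phi$ in $\Con C$. Choose $H_0\equiv_\Theta H_1$ and
$\pr ab\in H_1-H_0$. Since $H_0\cap D=H_1\cap D$, we have $a\nleq b$, and
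$H_0\cap(a\otimes b)=D_{a,b}$ by Lemma~\ref{L:cover}. Thus
$D_{a,b}\equiv_\Theta a\otimes b$. Joining with $D$, we get
$D\equiv_\Theta1_C$. So $H\cap D\equiv_\Theta H$, for all $H\in C$, that is,
$\Theta=\Phi$.

Finally, let $\Theta\nleq\Phi$. Choose $H_0\equiv_\Theta H_1$ and
$\pr ab\in(H_1\cap D)-H_0$, and put $H=H_0\cap(a\otimes b)$. Then
$H\ne a\otimes b$ and $H\equiv_\Theta a\otimes b$. Since
$a\otimes b\subseteq D$, Proposition~\ref{P:form} shows that $H$ is capped, so
it has no dense staircase. By Lemma~\ref{L:stair}, with $\Psi=\omega$, the
congruence $\Theta$ fills a corner not filled by $\omega$. Both intervals of
this corner are nontrivial. As $A$ is simple, \eqref{E:sigma} gives
$\pr\iota\iota\in\sigma(\Theta)$. So $\Theta$ fills every corner, and
$1_C\le_\Theta\nabla$. Thus $\Theta=\iota$.
\end{proof}

\section{Discussion}\label{S:disc}

\subsection{Some corollaries}
Part (ii) of the Main Theorem is Theorem~\ref{T:counter}, since
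$\Conc A\otimes\Conc A^\dd$ has two elements. Part (i) follows from
Theorem~\ref{T:iso}: if $A\otimes B$ is a lattice, then $\eps$ restricts to an
isomorphism between the semilattices of compact elements, and by
Proposition~\ref{P:onto}, this restriction is the natural embedding
of~\cite{GW}.

Together, the two theorems determine which chains it suffices to exclude.

\begin{corollary}
For a chain $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is countable.
\item $\Conc A\otimes\Conc B\cong\Conc(A\otimes B)$, for all lattices $A$ and
$B$ with zero such that $A\otimes B$ is a lattice and $T$ does not embed
into $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
A countable chain embeds into $\mathbb Q$, so a lattice omitting it is locally
scattered. The lattice of Theorem~\ref{T:counter} omits every uncountable
chain.
\end{proof}

The next corollary of Theorem~\ref{T:iso} applies, for instance, to
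$M_3\otimes\mathrm F(3)$, which is not a lattice \cite{GWt}.

\begin{corollary}
Let $S$ be a locally scattered simple lattice with zero and with more than one
element. Then $\ConL(S\otimes B)\cong\Con B$, for every lattice $B$ with zero.
\end{corollary}

\subsection{The papers \cite{Ch} and \cite{GWb}}
Chornomaz's example is the tensor product of an infinite, finitely generated
lattice of length three with its dual. We owe to it the idea of pairing an
infinite system of points and lines with its dual. Its factors are locally
scattered, so by Theorem~\ref{T:iso}, it satisfies the isomorphism formula
although it is not capped.

Two other ingredients of our construction have classical models. The relations
between points and lines used in the proof of the Capping Lemma are the
\emph{bonds} of formal concept analysis \cite{GaW}. Lemma~\ref{L:feed} is in
the spirit of the embeddings of countable lattices into finitely generated
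ones, see R.~A. Dean \cite{De}.

In \cite{GWb}, Gr\"atzer and Wehrung obtain an isomorphism theorem for all
lattices with zero by changing the product: they replace $A\otimes B$ by a
subset $A\boxtimes B$, which is always a lattice. By Theorem~\ref{T:counter},
the congruence lattices of these two products may differ even when both
products are lattices.

\subsection{Open problems}
The lattice $A$ of Theorem~\ref{T:counter} is not modular: for $0<b<1$,
condition (C3) with $x=1$ and $y=b$, followed by (C4), provides elements in
general position, but none of our steps respects a lattice identity. We
therefore leave the following questions open.

\begin{problem}
Let $A$ and $B$ be modular lattices with zero such that $A\otimes B$ is a
lattice. Is $\Conc A\otimes\Conc B$ isomorphic to $\Conc(A\otimes B)$?
\end{problem}

\begin{problem}
Which lattices occur as $\Con(A\otimes B)$, where $A$ and $B$ are simple
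lattices with zero and $A\otimes B$ is a lattice?
\end{problem}

To see that Theorem~\ref{T:counter} does not settle the first problem, here is
an explicit failure of modularity. Take $0<y<1$ in $A$. By (C3), with $x=1$ and
$b=0$, there is $w\ne0$ with $w\wedge y=0$. By (C4), applied to $y\nleq0$ and
$a=1$, there is $z$ with $z\vee y=1$. In the extension that first provides
these witnesses, the new line $\{z\}$ is a common complement of all old
elements other than $0$ and $1$. We may schedule this task after a chain
$0<y'<y<1$ has been frozen; then $\{0,y',y,z,1\}$ is a pentagon in $A$.

\begin{thebibliography}{9}

\bibitem{Ch}
B.~Chornomaz, \emph{A non-capped tensor product of lattices},
Algebra Universalis \textbf{72} (2014), 323--348.

\bibitem{De}
R.~A. Dean, \emph{Component subsets of the free lattice on $n$ generators},
Proc. Amer. Math. Soc. \textbf{7} (1956), 220--226.

\bibitem{GaW}
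B.~Ganter and R.~Wille, \emph{Formal Concept Analysis. Mathematical
Foundations}, Springer, Berlin, 1999.

\bibitem{GLQ}
G.~Gr\"atzer, H.~Lakser, and R.~W. Quackenbush, \emph{The structure of tensor
products of semilattices with zero}, Trans. Amer. Math. Soc. \textbf{267}
(1981), 503--515.

\bibitem{GW}
G.~Gr\"atzer and F.~Wehrung, \emph{Tensor products of semilattices with zero,
revisited}, J.~Pure Appl. Algebra \textbf{147} (2000), 273--301;
arXiv:math/0501436.

\bibitem{GWt}
G.~Gr\"atzer and F.~Wehrung, \emph{Tensor products and transferability of
semilattices}, Canad. J. Math. \textbf{51} (1999), 792--815.

\bibitem{GWb}
G.~Gr\"atzer and F.~Wehrung, \emph{A new lattice construction: the box
product}, J.~Algebra \textbf{221} (1999), 315--344.

\bibitem{We}
F.~Wehrung, \emph{Solutions to five problems on tensor products of lattices and
related matters}, Algebra Universalis \textbf{47} (2002), 479--493.

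\end{thebibliography}

\end{document}
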